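\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cvlaw}{\stackrel{(d)}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\subjclass[2020]{Primary: 60C05; Secondary: 06A07, 60F05, 82B44.}
\keywords{Random partial order, common subsequences, law of large numbers,
log-normal limit, Poisson chaos.}

\title[The number of chains in random partial orders]
{A central limit theorem and a sharp threshold for the number of chains in
random partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

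\begin{abstract}
We consider the number $Z_{n,k}$ of chains of length $k$ among $n$ uniform
points of $[0,1]^d$, that is, the number of common subsequences of length $k$
of $d$ random permutations. For $d=2$, Pinsky asked how fast $k$ may grow
before $Z_{n,k}$ stops obeying the law of large numbers. We solve this problem
in every dimension $d\ge3$. For $d=3$ there is a sharp transition at
$k_c=(12\sqrt3\,\pi n/\log n)^{1/3}$: if $(k/k_c)^3\to b<1$, then
$\log(Z_{n,k}/\IE Z_{n,k})$ is asymptotically Gaussian with variance
$-2\log(1-b)$, while $Z_{n,k}/\IE Z_{n,k}$ tends to zero for $b\ge1$. For
$d\ge4$, the law of large numbers holds if and only if $k=o(n^{1/d})$. We also
identify the limit law for $k\sim an^{1/d}$, in a range of $a$ which exhausts
$(0,e)$ as $d\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

The random $d$-dimensional order, introduced by Winkler \cite{Win}, is the
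intersection of $d$ independent uniform linear orders on $n$ elements. It can
be realized by taking independent uniform points $X_1,\dots,X_n$ in $[0,1]^d$
and writing $x<y$ when every coordinate of $x$ is smaller than the
corresponding coordinate of $y$. A \emph{$k$-chain} is a totally ordered set of
$k$ points. For $d=2$, chains are the increasing subsequences of a random
permutation.

Bollob\'as and Winkler \cite{BW} proved that the longest chain has length
$(c_d+o(1))n^{1/d}$, where $c_d<e$ and $c_d\to e$ as $d\to\infty$. See
\cite{BL} for a survey and \cite{Pit} for a recent bound on $c_d$. We are
interested here in the \emph{number} $Z_{n,k}$ of $k$-chains, which we
normalize by its mean:
\begin{equation}\label{eq:defW}
W_{n,k}:=\frac{Z_{n,k}}{\IE Z_{n,k}},\qquad
\IE Z_{n,k}=\binom nk\frac1{(k!)^{d-1}},\qquad 1\le k\le n.
\end{equation}
The basic question is for which $k=k_n$ the \emph{law of large numbers} holds,
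meaning that $W_{n,k}\to1$ in probability. The analogous chain counts in
Minkowski space are compared with their means to estimate the dimension of a
causal set \cite{ABP}.

For fixed $k$, the answer is contained in Hoeffding's theory of $U$-statistics
\cite{Hoe}. For $d=2$, Lifschitz and Pittel \cite{LiP} studied the first two
moments of the total number of chains. Pinsky then proved that the law of large
numbers holds for $k=o(n^{2/5})$ \cite{Pin06} and fails for $k\gg n^{4/9}$
\cite{Pin07}, and he raised the problem of locating the threshold. For
$d\ge3$, we know of no earlier result on this problem when $k$ grows with $n$.

We determine the threshold for all $d\ge3$; the case $d=2$ is not treated here.
Dimension three turns out to be critical. The law of large numbers breaks down
at the scale $(n/\log n)^{1/3}$, below the length of the longest chain, and on
this scale $W_{n,k}$ passes from a log-normal limit to zero at an explicit
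point.

The reason is that a typical chain stays close to the diagonal and diffuses in
the $d-1$ transversal directions, like a directed polymer. For polymers with two
transversal dimensions, a log-normal phase was discovered by Caravenna, Sun and
Zygouras \cite{CSZ17}. Cosco and Donadini \cite{CD} gave another proof, by
factorizing the partition function over exponentially separated scales and
using hypercontractivity, and Cosco, Cottini and Donadini \cite{CCD} extended it
to critically correlated noise. We use this factorization technique. The
splitting of a pinned polymer into the contributions of its two ends is also
known, see \cite{Sin,Var,Gab}.

These theorems do not apply to $W_{n,k}$ as they stand. A chain has to jump
between the random points, the position of a point does not determine its rank
in the chain, and Poisson chaos is not hypercontractive. We therefore work with
the correlation functions of a uniformly random chain, in which the ranks are
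summed out, and compare them with the coefficients of a product of independent
polynomials in the cell counts.

\subsection{Main results}
Limits are taken along arbitrary sequences of pairs $(n,k)$ with $1\le k\le n$
and $n\to\infty$. In dimension three, set
\begin{equation}\label{eq:bn}
b_n:=\frac{k^3\log k}{4\sqrt3\,\pi\,n}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d=3$. If $b_n\to b\in[0,1)$, then
\begin{equation}\label{eq:clt}
\log W_{n,k}\cvlaw\mathcal N\Big(-\frac{\sigma^2}2,\sigma^2\Big),
\qquad \sigma^2:=2\log\frac1{1-b}.
\end{equation}
If $\liminf b_n\ge1$, then $W_{n,k}\to0$ in probability. In particular, the law
of large numbers holds if and only if $k=o\big((n/\log n)^{1/3}\big)$.
\end{theorem}

\begin{remark}
For $b\in(0,\infty)$, the condition $b_n\to b$ means that $k\sim b^{1/3}k_c$,
where $k_c=(12\sqrt3\,\pi n/\log n)^{1/3}$. Thus, for $k_c\le k\ll n^{1/3}$,
chains of length $k$ exist with high probability, but their number is
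negligible compared with its mean.
\end{remark}

As in \cite{Pin07}, the problem has a statistical meaning. Let $\mathsf P_n$ be
the law of three independent uniform linear orders on $\{1,\dots,n\}$. Let
$\mathsf Q_{n,k}$ be the law obtained by choosing a uniform $k$-subset and
conditioning the three orders to agree on it. Then
$\dd\mathsf Q_{n,k}/\dd\mathsf P_n=W_{n,k}$, so the total variation distance
between the two laws is $\IE(1-W_{n,k})^+$. Theorem \ref{thm:main} therefore
gives the sharp threshold for detecting a planted common subsequence.

\begin{corollary}
The total variation distance between $\mathsf P_n$ and $\mathsf Q_{n,k}$ tends
to $\IP(|\mathcal N(0,1)|\le\sigma/2)$ if $b_n\to b<1$, and to $1$ if
$\liminf b_n\ge1$.
\end{corollary}

We turn to higher dimensions. Let $(S_j)_{j\ge0}$ be the random walk in $\R^d$,
started at $0$, whose steps have independent standard exponential coordinates.
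The density of $S_j$ and the Green function of the walk are
\begin{equation}\label{eq:defG}
p_j(z):=\prod_{i=1}^d\frac{z_i^{j-1}e^{-z_i}}{(j-1)!},\qquad
G(z):=\sum_{j\ge1}p_j(z),\qquad z>0.
\end{equation}
Both are set to zero unless $z>0$, and $p_j:=0$ for $j\le0$. Define
\[
a_d^-:=\sup_{0<\theta\le1}\Big(\int_{\R^d}G^{1+\theta}\Big)^{-1/(\theta d)},
\qquad a_d^+:=\Big(\frac{d+1}{d-1}\Big)^{(d-1)/2}.
\]

\begin{theorem}\label{thm:high}
Let $d\ge4$.
\begin{enumerate}[label=(\roman*)]
\item The law of large numbers holds if and only if $k=o(n^{1/d})$.
\item If $k/n^{1/d}\to a\in(0,a_d^-)$, then $W_{n,k}\cvlaw YY'$, where $Y,Y'$
are independent copies of the limit of the martingale \eqref{eq:YT} with
$\rho=a^{-d}$. This limit has mean one, is almost surely positive and is not
constant.
\item If $\liminf k/n^{1/d}>a_d^+$, then $W_{n,k}\to0$ in probability.
\item We have $0<a_d^-\le a_d^+<e$, and $a_d^-\to e$ as $d\to\infty$.
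\end{enumerate}
\end{theorem}

In high dimension, the mean thus gives the order of magnitude of $Z_{n,k}$
almost up to the length of the longest chain.

\subsection{Second moment estimates}
Most of the work is done in a Poissonized and rescaled model. Set
\[
K:=k+1,\qquad \one:=(1,\dots,1),\qquad \kappa:=K\one,\qquad \rho:=n/K^d.
\]
Let $\Pi$ be a Poisson process of intensity $\rho$ on $[0,K]^d$. We denote by
$W=W(\Pi)$ the number of $k$-chains in $\Pi$, divided by its mean
$n^k/(k!)^d$.

\begin{theorem}\label{thm:second}
If $d=3$ and $b_n\to b\in[0,1)$, then $\IE W^2\to(1-b)^{-2}$. If $d\ge4$ and
$k=o(n^{1/d})$, then $\IE W^2\to1$.
\end{theorem}

Each of the corners $0$ and $\kappa$ contributes a factor $(1-b)^{-1}$.

\subsection{A criterion for log-normality}
The next statement is the criterion of \cite{CD}, essentially in the form given
in \cite[Section 1.3]{CCD}. Its short proof is recalled in the appendix.

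\begin{lemma}[Product criterion]\label{lem:criterion}
Let $(V_n)$ be random variables. For all $n,M$, let $(\xi_{n,M,i})_i$ be a
finite family of independent centered variables. Assume that
\begin{enumerate}[label=(\roman*)]
\item $V_n-\prod_i(1+\xi_{n,M,i})\to0$ in $L^2$ as $n\to\infty$, for every $M$;
\item $\lim_M\lim_n\sum_i\IE\xi_{n,M,i}^2=\sigma^2\in(0,\infty)$;
\item $\lim_M\limsup_n\sum_i\IE[\xi_{n,M,i}^2;|\xi_{n,M,i}|>\varepsilon]=0$ for
every $\varepsilon>0$.
\end{enumerate}
Then $V_n$ converges in law to the exponential of a
$\mathcal N(-\sigma^2/2,\sigma^2)$ variable.
\end{lemma}

We now describe our factors. For $z\in\R^d$, write
\[
\tau(z):=\frac{z_1+\dots+z_d}d,\qquad z^\perp:=z-\tau(z)\one.
\]
Let $d=3$ and $M\ge1$. With $t_i:=(K/4)^{i/M}$, define the windows and the
normalized cell counts
\[
D_i:=\{y\in\Z^3:\ y>0,\ t_{i-1}<\tau(y)\le t_i\},\qquad
\omega_y:=\frac{\Pi(y+[0,1)^3)-\rho}{\sqrt\rho}.
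\]
For $1\le i\le M$, and with $y_0:=0$, put
\begin{equation}\label{eq:defU}
U_i:=\sum_{r\ge1}U_i^{(r)},\qquad
U_i^{(r)}:=\rho^{-r/2}\sum_{y_1,\dots,y_r\in D_i}\
\prod_{j=1}^rG(y_j-y_{j-1})\,\omega_{y_j}.
\end{equation}
Only strictly increasing tuples contribute, so $U_i$ is a multilinear
polynomial. Let $U_i'$ be the same function of the reflected process
$\kappa-\Pi$. For large $k$, these $2M$ centered variables depend on disjoint
parts of $[0,K]^3$, hence they are independent. We will approximate $W$ by
\begin{equation}\label{eq:defWhat}
\widehat W:=\prod_{i=1}^M(1+U_i)(1+U_i').
\end{equation}

\subsection*{Structure of the paper}
Theorem \ref{thm:second} is proved in Section \ref{sec:second}. Conditions (ii)
and (iii) of Lemma \ref{lem:criterion} are checked in Section
\ref{sec:factors}, and condition (i) in Section \ref{sec:decoupling}. Sections
\ref{sec:proofmain} and \ref{sec:high} contain the proofs of Theorems
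\ref{thm:main} and \ref{thm:high}, and Section \ref{sec:open} lists some open
questions. Three technical lemmas are proved in the appendix. Unless indicated
by a subscript, the constants $c,C$ depend only on $d$.

\section{Second moment computations}\label{sec:second}

We use the following standard facts \cite[Chapters 4 and 12]{LP}, in which
$\sum^{\ne}$ runs over $j$-tuples of distinct points of $\Pi$. The Mecke formula
states that, for $f\ge0$,
\[
\IE\sum\nolimits^{\ne}f(x_1,\dots,x_j;\Pi)
=\rho^j\int\IE f\big(x_1,\dots,x_j;\Pi\cup\{x_1,\dots,x_j\}\big)\,\dd x.
\]
Let $I_r$ be the $r$-fold Wiener--It\^o integral with respect to the
compensated process. For bounded deterministic $f$ and $g$,
\begin{equation}\label{eq:ito}
\sum\nolimits^{\ne}f=\sum_{J\subset\{1,\dots,j\}}\rho^{j-|J|}I_{|J|}(f_J),
\qquad
\IE[I_r(f)I_s(g)]=\delta_{rs}\,\rho^r\sum_{\varsigma}\langle f,g\circ\varsigma\rangle.
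\end{equation}
Here $f_J$ is the integral of $f$ over the variables outside $J$, $\varsigma$
runs over the permutations of the $r$ variables, and scalar products and norms
refer to Lebesgue measure. Finally, if $A_1,\dots,A_r$ are disjoint, then $I_r$
maps the indicator of $A_1\times\dots\times A_r$ to
$\prod_i(\Pi(A_i)-\rho|A_i|)$.

Let $\gamma$ be a uniformly distributed $k$-chain of the cube $[0,K]^d$,
independent of $\Pi$. Its density is the constant
$(k!/K^k)^d=e^{-dK}/p_K(\kappa)$, so $\gamma$ has the law of $(S_1,\dots,S_k)$
conditioned on $S_K=\kappa$. Given $x=(x_1,\dots,x_r)$, we write
\[
x_0:=0,\qquad x_{r+1}:=\kappa,\qquad \Delta_m:=x_{m+1}-x_m\quad(0\le m\le r).
\]
The sum of all $r$-point marginal densities of $\gamma$ is
\begin{equation}\label{eq:defF}
F_r(x):=\frac1{p_K(\kappa)}\sum_{j_0+\dots+j_r=K}\ \prod_{m=0}^rp_{j_m}(\Delta_m).
\end{equation}
In other words, $F_r$ is the intensity of the increasing $r$-tuples contained
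in $\gamma$. Note that $F_0=1$, that $F_r=0$ for $r>k$, and that
$W=\rho^{-k}\sum^{\ne}F_k$. Since $F_r$ is supported on increasing tuples,
\eqref{eq:ito} gives the following.

\begin{lemma}[Chaos expansion]\label{lem:chaos}
We have
\[
W=\sum_{r\ge0}\rho^{-r}I_r(F_r),\qquad
\IE W^2=\sum_{r\ge0}\rho^{-r}\|F_r\|^2.
\]
\end{lemma}

\subsection{Technical tools on the Green function}
The two lemmas of this subsection are proved in the appendix. Let
$\pi_t(j):=e^{-t}t^j/j!$ and
\[
\mu(t):=\max_{j\ge0}\pi_t(j),\qquad \Phi(t):=\sum_{j\ge0}\pi_t(j)^d.
\]
By Stirling's formula, $\mu(t)\le C(1+t)^{-1/2}$ with an absolute constant. For
$z>0$, let $g=g(z):=(z_1\cdots z_d)^{1/d}$ and $\tau=\tau(z)$. Then
\eqref{eq:defG} becomes
\begin{equation}\label{eq:exact}
p_j(z)=e^{-d(\tau-g)}\pi_g(j-1)^d,\qquad G(z)=e^{-d(\tau-g)}\Phi(g).
\end{equation}

\begin{lemma}[Green function]\label{lem:green}
For all $z>0$, we have $c|z^\perp|^2/\tau\le\tau-g\le C|z^\perp|^2/\tau$ and
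\begin{equation}\label{eq:Gbound}
G(z)\le C(1+\tau)^{-(d-1)/2}e^{-c|z^\perp|^2/\tau},\qquad
G(z)\le\mu(\tau)^{d-1}.
\end{equation}
If $d=3$, then, as $t\to\infty$ and locally uniformly in $u\perp\one$,
\begin{equation}\label{eq:Glimit}
t\,\Phi(t)\to\frac1{2\sqrt3\,\pi},\qquad
t\,G(t\one+\sqrt t\,u)\to\frac{e^{-|u|^2/2}}{2\sqrt3\,\pi}.
\end{equation}
\end{lemma}

Define the overlap and its lattice version by
\[
R:=\int_{\tau(z)\le K}G(z)^2\,\dd z,\qquad
\widehat R:=\sum_{y\in\Z^d,\ \tau(y)\le K}G(y)^2.
\]
Let $\nu$ and $\widehat\nu$ be the probability measures on $\{\tau\le K\}$ with
density $G^2/R$ and with weights $G^2/\widehat R$, respectively.

\begin{lemma}[Order of the overlap]\label{lem:overlap}
If $d\ge4$, then $\int G^2<\infty$. If $d=3$ and $k\to\infty$, then
\[
R\sim\widehat R\sim\frac{\log k}{4\sqrt3\,\pi}.
\]
In the latter case, $\log\tau(z)/\log k$ converges in law to the uniform
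distribution on $[0,1]$ under both $\nu$ and $\widehat\nu$, and
$|z^\perp|/\sqrt{\tau(z)}$ is tight under $\nu$.
\end{lemma}

In particular, if $d=3$ and $b_n\to b$, then $R/\rho\to b$ and
$\widehat R/\rho\to b$.

\subsection{The upper bound on the kernels}
For $0\le l\le r$, let
\[
H_{r,l}(x):=\prod_{m\ne l}G(\Delta_m)\quad\text{if }0<x_1<\dots<x_r<\kappa,
\]
and $H_{r,l}(x):=0$ otherwise. The change of variables
$x\mapsto(\Delta_m)_{m\ne l}$ preserves volume, so $\|H_{r,l}\|^2\le R^r$.

\begin{lemma}[Upper bound]\label{lem:upper}
For all $r$ and $k$,
\[
F_r\le C(r+1)^{d/2}\sum_{l=0}^rH_{r,l},\qquad
\|F_r\|^2\le C(r+1)^{d+2}R^r.
\]
\end{lemma}

\begin{proof}
Stirling's formula gives $\sup p_j\le j^{-d/2}$ and
$p_K(\kappa)\ge cK^{-d/2}$. Every term of \eqref{eq:defF} has an index $l$ with
$j_l\ge K/(r+1)$, and for this index
$p_{j_l}(\Delta_l)/p_K(\kappa)\le C(r+1)^{d/2}$. The other $j_m$ determine
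$j_l$, and summing freely over them gives $H_{r,l}$. The second bound follows by
the triangle inequality.
\end{proof}

\subsection{Asymptotics of the kernels}\label{subsec:typical}
Let $d=3$ and $k\to\infty$, and fix $M\ge1$ and a small $\delta>0$. We denote by
$\mathcal T$ the set of $z>0$ such that
\[
|z^\perp|\le\delta^{-1}\sqrt{\tau(z)}\qquad\text{and}\qquad
\frac{\log\tau(z)}{\log k}\in\bigcup_{i=1}^M
\Big[\frac{i-1}M+\delta,\frac iM-\delta\Big].
\]
By Lemma \ref{lem:overlap},
\begin{equation}\label{eq:typical}
\lim_{\delta\to0}\liminf_{k\to\infty}\nu(\mathcal T)=1.
\end{equation}
Fix $r\ge1$. For $0\le l\le r$, let $\Omega_l$ be the set of
$x=(x_1,\dots,x_r)$ such that $\Delta_m\in\mathcal T$ for all $m\ne l$. On
$\Omega_l$ we have $\Delta_l=\kappa-o(k)$. For large $k$, the sets $\Omega_l$
are therefore disjoint and consist of increasing tuples in the cube. Moreover,
\begin{equation}\label{eq:mass}
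\int_{\Omega_l}H_{r,l}^2=\nu(\mathcal T)^rR^r,\qquad
\int_{\Omega_l^c}H_{r,l}^2\le\big(1-\nu(\mathcal T)^r\big)R^r.
\end{equation}

\begin{lemma}[Separation of the two ends]\label{lem:ends}
As $k\to\infty$, $F_r/H_{r,l}\to1$ uniformly on $\Omega_l$.
\end{lemma}

\begin{proof}
Take any sequence of points $x\in\Omega_l$, and write $\tau_m=\tau(\Delta_m)$
and $g_m=g(\Delta_m)$. Let $(J_m)_{m\ne l}$ be independent, with
$\IP(J_m=j)=p_j(\Delta_m)/G(\Delta_m)$, and let $J$ be their sum. By
\eqref{eq:defF},
\begin{equation}\label{eq:ratio}
\frac{F_r(x)}{H_{r,l}(x)}=\IE\Big[\frac{p_{K-J}(\Delta_l)}{p_K(\kappa)}\Big].
\end{equation}
For $m\ne l$ we have $k^\delta\le\tau_m\le k^{1-\delta}$, and
$g_m=\tau_m-O(1)$ by Lemma \ref{lem:green}. By \eqref{eq:exact} and
\eqref{eq:Glimit},
\[
\IP(J_m=j+1)=\frac{\pi_{g_m}(j)^3}{\Phi(g_m)}\le C\,\pi_{g_m}(j).
\]
Thus $J-r$ has a bounded density with respect to the Poisson law of mean
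$\sum_{m\ne l}g_m\le rk^{1-\delta}$. It follows that
$J-\sum_{m\ne l}\tau_m=o(\sqrt k)$ in probability, and that
$\IP(J>K/2)\le e^{-ck}$ for large $k$.

Each coordinate of $\Delta_l$ equals $K-\sum_{m\ne l}\tau_m+o(\sqrt k)$, which
is $K-J+o(\sqrt k)$ in probability. By Stirling's formula, the ratio inside the
expectation in \eqref{eq:ratio} tends to $1$ in probability. This ratio is at
most $C$ on $\{J\le K/2\}$ and at most $CK^{3/2}$ everywhere, so its
expectation tends to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
If $d=3$ and $b=0$, or if $d\ge4$ and $k=o(n^{1/d})$, then $R/\rho\to0$. The
result then follows from Lemmas \ref{lem:chaos} and \ref{lem:upper}.

Let $d=3$ and $b\in(0,1)$, and fix $r\ge1$. We use Lemma \ref{lem:ends} on the
sets $\Omega_l$ and Lemma \ref{lem:upper} outside their union. Together with
\eqref{eq:mass}, they give
\[
\big|R^{-r}\|F_r\|^2-(r+1)\nu(\mathcal T)^r\big|
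\le C_r\big(1-\nu(\mathcal T)^r\big)+o(1).
\]
By \eqref{eq:typical}, $\rho^{-r}\|F_r\|^2\to(r+1)b^r$. Lemma \ref{lem:upper}
justifies dominated convergence in $r$, and so
$\IE W^2\to\sum_{r\ge0}(r+1)b^r=(1-b)^{-2}$. \qed

\section{Estimates on the factors}\label{sec:factors}

In this section and the next one, $d=3$ and $b_n\to b\in(0,1)$. In particular,
$k\to\infty$ and $\rho\to\infty$. Since $U_i'$ has the same law as $U_i$, it is
enough to consider the latter.

\begin{lemma}[Variances]\label{lem:variance}
For fixed $M$, $1\le i\le M$ and $q\ge0$,
\begin{equation}\label{eq:tailvar}
\lim_{n\to\infty}\IE\Big(\sum_{r>q}U_i^{(r)}\Big)^2
=\frac1M\sum_{r>q}b^r\Big(\frac iM\Big)^{r-1}.
\end{equation}
Consequently, $\IE\widehat W^2\to(1-b)^{-2}$ for every $M$, and
\[
\lim_{M\to\infty}\lim_{n\to\infty}2\sum_{i=1}^M\IE U_i^2=\sigma^2.
\]
\end{lemma}

\begin{proof}
The variables $U_i^{(r)}$, $r\ge1$, are orthogonal. If $z^1,\dots,z^r$ are
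independent with law $\widehat\nu$, then
\[
\IE\big(U_i^{(r)}\big)^2=(\widehat R/\rho)^r\,
\IP\big(\tau(z^1)>t_{i-1},\ \tau(z^1)+\dots+\tau(z^r)\le t_i\big).
\]
The sum is within a factor $r$ of its largest term, and $t_i=k^{i/M+o(1)}$. By
Lemma \ref{lem:overlap}, the probability tends to $M^{-1}(i/M)^{r-1}$. Since
$\widehat R/\rho\to b<1$, dominated convergence yields \eqref{eq:tailvar}.
Taking $q=0$, we get
\[
\IE U_i^2\to\frac{b/M}{1-bi/M},\qquad
\IE(1+U_i)^2\to\frac{1-b(i-1)/M}{1-bi/M}.
\]
The product over $i$ of the second limits telescopes to $(1-b)^{-1}$. The sum
of the first limits is a Riemann sum for
$\int_0^1b(1-bt)^{-1}\dd t=\sigma^2/2$.
\end{proof}

For the Lindeberg condition we use hypercontractivity in the following form
\cite[Section 3]{MOO}. Let $f$ be a multilinear polynomial of degree at most
$q$ in independent centered variables with variance $1$ and fourth moment at
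most $4$. Then $\IE f^4\le C^q(\IE f^2)^2$, where $C$ is absolute. This applies
to the cell counts for large $n$, because $\IE\omega_y^4=3+1/\rho$.

\begin{lemma}[Lindeberg condition]\label{lem:lindeberg}
For every $\varepsilon>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}
\sum_{i=1}^M\IE\big[U_i^2;|U_i|>\varepsilon\big]=0.
\]
\end{lemma}

\begin{proof}
Write $U_i=f+h$, where $f=\sum_{r\le q}U_i^{(r)}$. By distinguishing which of
$|f|$ and $|h|$ is larger, we obtain
\[
\IE\big[U_i^2;|U_i|>\varepsilon\big]\le16\varepsilon^{-2}\IE f^4+4\IE h^2
\le16\varepsilon^{-2}C^q(\IE U_i^2)^2+4\IE h^2.
\]
By Lemma \ref{lem:variance}, the upper limit in $n$ of the sum over $i$ is at
most
\[
\frac{16\,C^q}{\varepsilon^2(1-b)^2M}+\frac{4\,b^{q+1}}{1-b}.
\]
Let $M\to\infty$ and then $q\to\infty$.
\end{proof}

\section{Decoupling of the scales}\label{sec:decoupling}

\begin{theorem}[Decoupling]\label{thm:decoupling}
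For every $M\ge1$, $\IE(W-\widehat W)^2\to0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:second} and Lemma \ref{lem:variance}, both $\IE W^2$ and
$\IE\widehat W^2$ tend to $(1-b)^{-2}$. It remains to show that
\begin{equation}\label{eq:cross}
\liminf_{n\to\infty}\IE[W\widehat W]\ge(1-b)^{-2}.
\end{equation}

Expand \eqref{eq:defWhat} into monomials. Each monomial involves distinct
cells, which we list by increasing value of $\tau$. This gives
$\widehat W=\sum_r\rho^{-r}I_r(\widehat F_r)$, where $\widehat F_r\ge0$ is
defined as follows. On the product of the $r$ cells of a monomial, it equals
the product of the factors $G$ attached to this monomial by \eqref{eq:defU}.
Elsewhere it is zero. As all kernels are nonnegative, \eqref{eq:ito} implies
\begin{equation}\label{eq:cross2}
\IE[W\widehat W]\ge1+\sum_{r\ge1}\rho^{-r}\langle F_r,\widehat F_r\rangle.
\end{equation}

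Fix $r$ and $\delta$, and recall the sets $\Omega_l$ of Section
\ref{subsec:typical}. We claim that
\begin{equation}\label{eq:hatratio}
\widehat F_r/H_{r,l}\to1\quad\text{uniformly on }\Omega_l.
\end{equation}
Let $x\in\Omega_l$ and $\tau_m=\tau(\Delta_m)$. For $0\le j\le l$, let $y_j$ be
the coordinatewise integer part of $x_j$. For $j\ge1$, $\tau(y_j)$ is within a
bounded factor of $\max_{m<j}\tau_m$. By the definition of $\mathcal T$, for
large $k$ the point $y_j$ thus belongs to the window $D_i$ for which
$\max_{m<j}\tau_m\in(t_{i-1},t_i]$. There are two cases for the factor of
$\widehat F_r(x)$ attached to $x_j$.
\begin{itemize}
\item If $j=1$, or if $y_{j-1}$ and $y_j$ lie in the same window, the factor is
$G(y_j-y_{j-1})$, and $y_j-y_{j-1}=\Delta_{j-1}+O(1)$.
\item Otherwise the factor is $G(y_j)$, and $y_j=\Delta_{j-1}+x_{j-1}+O(1)$.
Since the window has changed, $\tau_m\le k^{-2\delta}\tau_{j-1}$ for all
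$m<j-1$. Hence $\tau(x_{j-1})=o(\tau_{j-1})$ and
$|x_{j-1}^\perp|=o(\sqrt{\tau_{j-1}})$.
\end{itemize}
In both cases, \eqref{eq:Glimit} shows that the factor is
$(1+o(1))G(\Delta_{j-1})$, uniformly in $x$. The same argument, applied to
$\kappa-x_r,\dots,\kappa-x_{l+1}$, shows that the factor attached to $x_j$ for
$j>l$ is $(1+o(1))G(\Delta_j)$. This proves \eqref{eq:hatratio}.

Combining \eqref{eq:hatratio} with Lemma \ref{lem:ends} and \eqref{eq:mass}, we
find
\[
\langle F_r,\widehat F_r\rangle\ge\sum_{l=0}^r\int_{\Omega_l}F_r\widehat F_r
=(1+o(1))(r+1)\nu(\mathcal T)^rR^r.
\]
By \eqref{eq:typical},
$\liminf\rho^{-r}\langle F_r,\widehat F_r\rangle\ge(r+1)b^r$. Fatou's lemma in
\eqref{eq:cross2} now gives \eqref{eq:cross}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

We need two comparisons, which hold in every dimension.

\begin{lemma}[Changing the number of points]\label{lem:compare}
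\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $k=o(\sqrt n)$, then $W_{n,k}$ and $W$ can be coupled so that
$W_{n,k}-W\to0$ in probability.
\item If $k\le n\le n'$, then $\IE\sqrt{W_{n,k}}\le\IE\sqrt{W_{n',k}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\Pi=\{KX_1,\dots,KX_N\}$, where $N$ is an independent Poisson variable
of mean $n$. Write $(n)_k=n(n-1)\cdots(n-k+1)$. Since adding points can only
increase the number of chains,
\[
\IE\big[\,|Z_{N,k}-Z_{n,k}|\ \big|\ N\big]=|(N)_k-(n)_k|/(k!)^d.
\]
As $k=o(\sqrt n)$, both $(N)_k/n^k$ and $(n)_k/n^k$ tend to $1$ in probability,
and the claim follows.

(b) The variable $W_{n',k}$ is the average, over all $n$-subsets of the $n'$
points, of copies of $W_{n,k}$. Apply Jensen's inequality.
\end{proof}

Suppose that $b_n\to b<1$. If $b=0$, then $W\to1$ in $L^2$ by Theorem
\ref{thm:second}. If $b>0$, we apply Lemma \ref{lem:criterion} to $W$ and the
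family $(U_i,U_i')_{i\le M}$. Its hypotheses are Theorem \ref{thm:decoupling},
Lemma \ref{lem:variance} and Lemma \ref{lem:lindeberg}. In both cases, Lemma
\ref{lem:compare}(a) transfers the limit to $W_{n,k}$, which proves
\eqref{eq:clt}.

Suppose now that $\liminf b_n\ge1$. Fix $b\in(0,1)$ and let
$n':=\lceil k^3\log k/(4\sqrt3\,\pi b)\rceil$, so that $n'\ge n$ eventually. The
variables $\sqrt{W_{n',k}}$ are bounded in $L^2$. By Lemma
\ref{lem:compare}(b) and \eqref{eq:clt},
\[
\limsup\IE\sqrt{W_{n,k}}\le\lim\IE\sqrt{W_{n',k}}=e^{-\sigma^2/8}=(1-b)^{1/4}.
\]
Letting $b\uparrow1$ shows that $W_{n,k}\to0$ in probability.

By passing to subsequences, we conclude that $W_{n,k}\to1$ in probability if and
only if $b_n\to0$. This is equivalent to $k=o((n/\log n)^{1/3})$. \qed

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

Let $d\ge4$. The overlap is now bounded, and we show that for $a<a_d^-$ only
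bounded neighborhoods of the two corners matter. We combine size-biasing, as in
\cite{Bir}, with a fractional moment bound in the style of \cite{ED}. By the
Mecke formula,
\begin{equation}\label{eq:sizebias}
\IE[Wf(\Pi)]=\IE f(\Pi\cup\gamma)
\end{equation}
for every measurable $f$ that is bounded or nonnegative.

\subsection{The contribution of the corners}
Let $A_T:=\{z>0:\tau(z)\le T\}$ and $\Gamma:=\{S_1,S_2,\dots\}$. For a Poisson
process $\Pi$ of intensity $\rho$ on $\R^d$, and with $x_0=0$, define
\begin{equation}\label{eq:YT}
Y_T:=\sum_{j\ge0}\rho^{-j}
\sum_{\substack{x_1<\dots<x_j\\ \text{in }\Pi\cap A_T}}
e^{-d\tau(x_j)}\,\IP\big(\tau(x_j+S_1)>T\big),
\end{equation}
where the probability refers to $S_1$ only. The summand is the density of
$\Gamma\cap A_T$ at $\{x_1,\dots,x_j\}$. By the Mecke formula, $Y_T$ is thus the
density of the law of $(\Pi\cup\Gamma)\cap A_T$ with respect to that of
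$\Pi\cap A_T$. Hence $(Y_T)$ is a nonnegative martingale of mean one, and we call
$Y$ its limit along integers $T\to\infty$.

Assume that $k/n^{1/d}\to a\in(0,a_d^-)$, so that $\rho\to a^{-d}$. Choose
$\theta\in(0,1]$ such that
\begin{equation}\label{eq:theta}
a^{\theta d}\Lambda<1,\qquad\text{where }\Lambda:=\int G^{1+\theta}.
\end{equation}
Let $B_T:=A_T\cup(\kappa-A_T)$ and $\gamma_T:=\gamma\cap B_T$, and put
$W_T:=\IE[W\mid\Pi\cap B_T]$. By \eqref{eq:sizebias}, $W_T$ is the density of the
law of $\Pi\cup\gamma_T$ with respect to that of $\Pi$.

\begin{lemma}[The bulk is negligible]\label{lem:bulk}
We have $\limsup_n\IE W^{1+\theta}<\infty$ and
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\IE|W-W_T|=0.
\]
\end{lemma}

\begin{proof}
For each $r\ge0$, let $\mathcal A_r$ be a set of increasing $r$-tuples. Let $D$
be the contribution to $W(\Pi\cup\gamma)$ of the chains whose intersection with
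$\gamma$ lies in $\bigcup_r\mathcal A_r$. Integrating out the points of $\Pi$
by the Mecke formula, we get
\[
\IE[D\mid\gamma]=\sum_r\rho^{-r}\sum_{x\in\mathcal A_r,\ x\subset\gamma}F_r(x).
\]
We use Jensen's inequality given $\gamma$, the subadditivity of
$t\mapsto t^\theta$, and the fact that $F_r$ is the intensity of the $r$-tuples
in $\gamma$. With Lemma \ref{lem:upper}, this gives
\begin{equation}\label{eq:frac}
\IE D^\theta\le\sum_r\rho^{-r\theta}\int_{\mathcal A_r}F_r^{1+\theta}
\le C\sum_r(r+1)^{d+1}\rho^{-r\theta}
\sum_{l=0}^r\int_{\mathcal A_r}H_{r,l}^{1+\theta}.
\end{equation}
If all tuples are allowed, then $\IE D^\theta=\IE W^{1+\theta}$ by
\eqref{eq:sizebias}, and each of the last integrals is at most $\Lambda^r$. The
first claim follows from \eqref{eq:theta}.

Now let $\mathcal A_r$ consist of the tuples with a point outside $B_T$, so that
$D=W(\Pi\cup\gamma)-W(\Pi\cup\gamma_T)$. If $x_j\notin B_T$, then both
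$\tau(x_j)$ and $\tau(\kappa-x_j)$ exceed $T$. For every $l$, there is then some
$m\ne l$ with $\tau(\Delta_m)>T/r$. Hence \eqref{eq:frac} yields
\[
\IE D^\theta\le C\sum_{r\ge1}(r+1)^{d+3}\rho^{-r\theta}\Lambda^{r-1}
\int_{\tau>T/r}G^{1+\theta}.
\]
By \eqref{eq:theta} and dominated convergence,
$\lim_T\limsup_n\IE D^\theta=0$.

Let $\varphi(t):=\max(-1,\min(1,t))$ and $f:=\varphi(W-W_T)$. The function
$W_T$ takes the same value at $\Pi\cup\gamma$ and at $\Pi\cup\gamma_T$.
Therefore
\[
\IE\big[(W-W_T)\varphi(W-W_T)\big]
=\IE\big[f(\Pi\cup\gamma)-f(\Pi\cup\gamma_T)\big]
\le\IE\min(2,D)\le2\,\IE D^\theta.
\]
Since $|t|\le\varepsilon+t\varphi(t)/\varepsilon$ for $0<\varepsilon\le1$, the
second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(ii)]
Fix $T$ and $j$. The first $j$ and the last $j$ increments of the bridge
$\gamma$ have density $p_{K-2j}(\kappa-z)/p_K(\kappa)$ with respect to $2j$
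independent steps of the walk, where $z$ is their sum. This density tends to $1$
pointwise, so the laws converge in total variation. With probability close to
one when $j$ is large, these increments determine $\gamma_T$. Hence the pair
$(\gamma\cap A_T,(\kappa-\gamma)\cap A_T)$ converges in total variation to two
independent copies of $\Gamma\cap A_T$.

Adding the points of $\Pi$ does not increase the total variation distance. Thus
$\IE|W_T-Y_TY_T'|\to0$, where $Y_T'$ is built from $\kappa-\Pi$. The variables
$Y_T$ and $Y_T'$ are independent for large $k$, and their law depends
continuously on $\rho$ by \eqref{eq:YT}. Lemmas \ref{lem:bulk} and
\ref{lem:compare}(a) now show that $W$ and $W_{n,k}$ converge in law to $YY'$,
taken at $\rho=a^{-d}$.

By Lemma \ref{lem:bulk}, $W$ is uniformly integrable. So $\IE Y=1$, and
$Y_T=\IE[Y\mid\Pi\cap A_T]$. Since $Y_T<1$ when $\Pi\cap A_T$ is empty, $Y$ is
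not constant.

Finally, let $Y(y)$ be the limit built from the shifted process $\Pi-y$. The
points $y\in\Pi$ with $Y(y)>0$ form a stationary ergodic point process of
intensity $\rho\,\IP(Y>0)>0$. Almost surely, one of them satisfies $y>0$. Keeping
only the chains with $x_1=y$ in \eqref{eq:YT}, we get
$Y\ge\rho^{-1}e^{-d\tau(y)}Y(y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(i)]
Sufficiency follows from Theorem \ref{thm:second} and Lemma
\ref{lem:compare}(a). For necessity, note that $a_d^->0$ because
$\int G^2<\infty$. If $k\ne o(n^{1/d})$, then $k\ge an^{1/d}$ along a
subsequence, for some $a\in(0,a_d^-)$. Let $n':=\lceil(k/a)^d\rceil\ge n$. Along
this subsequence, Lemma \ref{lem:compare}(b) and part (ii) give
\[
\limsup\IE\sqrt{W_{n,k}}\le(\IE\sqrt Y)^2<1.
\]
This excludes convergence of $W_{n,k}$ to $1$.
\end{proof}

\subsection{The vanishing regime}
\begin{proof}[Proof of Theorem \ref{thm:high}(iii)]
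By Lemma \ref{lem:compare}, it suffices to show that $W\to0$ in probability when
$k/n^{1/d}\to a\in(a_d^+,\infty)$. We construct a set $\mathcal E$ of
configurations with $\IP(\Pi\in\mathcal E)\to0$ and
$\IP(\Pi\cup\gamma\notin\mathcal E)\to0$. This is enough, since the second
probability equals $\IE[W;\Pi\notin\mathcal E]$ by \eqref{eq:sizebias}.

Let $s:=(d-1)/(d+1)$ and $h:=s-1-\log s>0$. A direct computation gives
$\log(a_d^+/(es))=(d+1)h/2$. We can therefore choose $\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:scan}
(1-\varepsilon)\log\frac a{es}>\frac{d+1}2\,h.
\end{equation}
Put $j:=\lceil(1-\varepsilon)\log k/(dh)\rceil$. Let $\mathcal E$ be the set of
configurations which contain points $z^0<\dots<z^j$ with
$|(z^0)^\perp|\le\sqrt k\log k$ and $\tau(z^j-z^0)\le sj$.

The point $z^0$ ranges over a volume $k^{(d+1)/2+o(1)}$, and the $j$ increments
over a volume $(dsj)^{dj}/(dj)!\le(es)^{dj}$. By the Mecke formula and
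\eqref{eq:scan},
\[
\IP(\Pi\in\mathcal E)\le k^{(d+1)/2+o(1)}(es/a)^{dj}\to0.
\]

The first $\lfloor k/2\rfloor$ increments of $\gamma$ have a bounded density with
respect to those of $S$, so it remains to check that
$\{S_1,\dots,S_{\lfloor k/2\rfloor}\}\in\mathcal E$ with probability tending to
one. By Kolmogorov's inequality, $\max_{i\le k}|S_i^\perp|\le\sqrt k\log k$ with
probability tending to one. By Cram\'er's theorem,
$\IP(\tau(S_j)\le sj)=e^{-dj(h+o(1))}=k^{-1+\varepsilon+o(1)}$. There are
$k^{1-o(1)}$ disjoint blocks of $j$ steps after the first step, so one of them
has the required property with probability tending to one.
\end{proof}

\subsection{Large dimensions}
\begin{proof}[Proof of Theorem \ref{thm:high}(iv)]
We have seen that $a_d^->0$. Parts (ii) and (iii) imply $a_d^-\le a_d^+$, and
$a_d^+<e$ is clear. Fix an integer $q\ge2$, and for $d>2q$ take
$\theta=2q/(d-1)$. By the second bound in \eqref{eq:Gbound},
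\[
\int G^{1+\theta}=\sum_{j\ge1}\IE\,G(S_j)^\theta
\le\sum_{j\ge1}\IE\,\mu(\tau(S_j))^{2q}.
\]
The variable $d\,\tau(S_j)$ has the Gamma law of parameter $jd$. Hence
$\IE\,\tau(S_j)^{-q}\le(2/j)^q$, and $\tau(S_j)\to j$ in probability as
$d\to\infty$. As $\mu$ is continuous and $\mu(t)\le C(1+t)^{-1/2}$, the last sum
tends to $\sum_j\mu(j)^{2q}$ by dominated convergence. Since $\theta d\to2q$,
\[
\liminf_{d\to\infty}a_d^-\ge\Big(\sum_{j\ge1}\mu(j)^{2q}\Big)^{-1/(2q)}.
\]
We have $\mu(1)=1/e$, and $\mu(j)\le(2\pi j)^{-1/2}<1/e$ for $j\ge2$. The
right-hand side therefore tends to $e$ as $q\to\infty$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:open}

None of the statements below is proved here.
\begin{itemize}
\item For $d\ge4$, Theorem \ref{thm:high} does not give the limit law when
$a\in[a_d^-,a_d^+]$. We expect that $W_{n,k}\cvlaw YY'$ for every $a>0$, so that
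the transition takes place where the martingale \eqref{eq:YT} stops being
uniformly integrable.
\item For $d=3$ and $b_n=1+O(1/\log n)$, it is natural to count chains whose ends
are spread over the transversal scale. We conjecture that these counts converge
to the critical stochastic heat flow of \cite{CSZ23}.
\item For $d=3$ and $k_c\le k\ll n^{1/3}$, what is the order of $\log W_{n,k}$?
\item A transition similar to that of Theorem \ref{thm:main} should occur for
causal sets in $(2+1)$-dimensional Minkowski space. A proof would need a
substitute for the explicit formula \eqref{eq:exact}.
\end{itemize}

\appendix
\section{Proof of Lemmas \ref{lem:criterion}, \ref{lem:green} and
\ref{lem:overlap}}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
By a diagonal argument, we can let $M=M_n\to\infty$ so slowly that the three
convergences hold along $(n,M_n)$. Write $\xi_i=\xi_{n,M_n,i}$. The
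Lindeberg--Feller theorem gives $\sum_i\xi_i\cvlaw\mathcal N(0,\sigma^2)$, and
(iii) gives $\max_i|\xi_i|\to0$ in probability. The sum of the $\xi_i^2$ with
$|\xi_i|\le\varepsilon$ has mean $\sigma^2+o(1)$ and variance at most
$\varepsilon^2(\sigma^2+o(1))$. Hence $\sum_i\xi_i^2\to\sigma^2$ in probability.
By Taylor's formula,
\[
\log\prod_i(1+\xi_i)=\sum_i\xi_i-\frac{\sigma^2}2+o(1)
\]
in probability, and (i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:green}]
On the compact simplex $\{z\ge0:\tau=1\}$, the function $1-g$ is continuous,
nonnegative, and zero only at $\one$. Near $\one$ it equals
$|z^\perp|^2/(2d)+O(|z^\perp|^3)$. By homogeneity, $\tau-g$ is comparable to
$|z^\perp|^2/\tau$, and
\begin{equation}\label{eq:amgm}
d(\tau-g)=\frac{|z^\perp|^2}{2\tau}+O\Big(\frac{|z^\perp|^3}{\tau^2}\Big).
\end{equation}
Next, $\Phi(g)\le\mu(g)^{d-1}\le C(1+g)^{-(d-1)/2}$ and
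$1+\tau\le(1+g)e^{\tau-g}$. By \eqref{eq:exact},
\[
G(z)\le C(1+\tau)^{-(d-1)/2}e^{-(d+1)(\tau-g)/2},
\]
which gives the first bound in \eqref{eq:Gbound}. For the second one, note that
$e^{dt}\Phi(t)$ is increasing in $t$ and that $g\le\tau$. Thus
$G(z)\le\Phi(\tau)\le\mu(\tau)^{d-1}$.

Let $d=3$. Let $N_t$ be Poisson with mean $t$, and let $\zeta$ be standard
Gaussian. By the local limit theorem and bounded convergence,
\[
t\,\Phi(t)=\IE\big[t\,\pi_t(N_t)^2\big]\to\frac{\IE e^{-\zeta^2}}{2\pi}
=\frac1{2\sqrt3\,\pi}.
\]
Together with \eqref{eq:exact} and \eqref{eq:amgm}, this proves
\eqref{eq:Glimit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
In the coordinates $z=t\one+v$, $v\perp\one$, Lebesgue measure is
$\sqrt d\,\dd t\,\dd v$. By \eqref{eq:Gbound},
$\int G(t\one+v)^2\dd v\le C(1+t)^{-(d-1)/2}$, which is integrable for $d\ge4$.

Let $d=3$. By \eqref{eq:Gbound}, \eqref{eq:Glimit} and dominated convergence,
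\[
\int G(t\one+v)^2\,\dd v\sim\frac1{12\pi^2t}\int_{\R^2}e^{-|u|^2}\dd u
=\frac1{12\pi t}\qquad(t\to\infty).
\]
Hence $\int_{\tau\le T}G^2\sim\log T/(4\sqrt3\,\pi)$ as $T\to\infty$.

For $t\in\frac13\Z$, the points $y^\perp$ with $y\in\Z^3$ and $\tau(y)=t$ form a
translate of a planar lattice of covolume $\sqrt3$. The same two estimates and a
Riemann sum approximation give
$\sum_{\tau(y)=t}G(y)^2\sim1/(12\sqrt3\,\pi t)$. There are three such slices per
unit of $t$, so $\sum_{\tau(y)\le T}G(y)^2\sim\log T/(4\sqrt3\,\pi)$ as well.

Taking $T=K$ gives the asymptotics of $R$ and $\widehat R$, and taking
$T=k^\alpha$ with $0<\alpha<1$ gives the limit law of $\log\tau/\log k$.
Finally, \eqref{eq:Gbound} implies $\nu(|z^\perp|>A\sqrt\tau)\le Ce^{-cA^2}$,
which proves tightness.
\end{proof}

\end{document}
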